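# Unique labelings for geometric averages of partitioned datasets

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ensemble of partitioned datasets can be labeled by matching its members to a local Fréchet mean in a symmetric product. Needham and Weighill characterized these means by a condition on every choice of optimal matchings. We reduce the condition to a single labeling, which is necessarily unique. The result holds over Riemannian manifolds, Alexandrov spaces and $\mathrm{RCD}(K,N)$ spaces, and over all Wasserstein spaces and symmetric products built from them. In the RCD case we assume $N<\infty$ and exponent $p\ge2$, and we show that both assumptions are sharp. In particular, we construct a compact $\mathrm{RCD}(1,\infty)$ space with branching geodesics. We also determine exactly which Alexandrov curvature bounds a symmetric product satisfies.

## 1. Introduction

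A dataset divided into $k$ blocks, such as a clustered point cloud or a districting plan, carries no preferred numbering of its blocks. Needham and Weighill [NW] treat it as a point of the symmetric product $\mathsf{SP}^kX$, where $X$ is typically a Wasserstein space. They number the blocks of a whole ensemble by matching each member to a local barycenter. For this procedure to be useful, local barycenters must be recognizable and the numbering must be unambiguous.

Their characterization of local barycenters (Theorem 2 below) holds in every metric space, but it ranges over all choices of optimal matchings. For $n$ datasets there can be $(k!)^n$ such choices. They prove uniqueness of the labeling for $p=2$ in four cases: compact manifolds, absolutely continuous measures on them, finitely supported measures on $\mathbb R^d$, and symmetric products of compact manifolds or Euclidean spaces.

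Our main result (Theorem 3) says that, under a lower curvature bound, a tuple is a local barycenter exactly when the optimal labeling is unique and each entry is a local barycenter of the points labeled by it. Arbitrary measures are allowed as blocks. The substantial case is that of a synthetic lower Ricci bound, where we replace the usual argument with tangent vectors by an estimate on the overlap of two heat kernels (Lemma 8). The Ricci case cannot be extended to infinite dimension (Theorem 11) or to any exponent $p<2$ (Theorem 12). We also complete the curvature theorem of [NW] to a classification (Theorem 1).

Section 2 fixes notation and treats curvature. Section 3 proves the characterization of local barycenters, and Section 4 gives the counterexamples. We first review earlier work.

**Fréchet means and cut loci.** A characterization of local means by unique pairings appears for persistence diagrams in [TMMH], and local means in quotients of Euclidean spaces are studied in [MNW]. Lytchak and Huckemann [LH], completing work of Le and Barden [LB], showed that the cut locus of a Fréchet mean on a Riemannian manifold has probability zero. Corollary 10 extends to RCD spaces the part of their theorem that concerns multiple geodesics. Our short argument for Alexandrov spaces follows the known first-order theory of barycenters [Oh12, Yo].

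**Optimal transport.** The principle that a Wasserstein barycenter is made of pointwise barycenters is found in [AC, ABM, KP], and we use it in Lemma 6. Wasserstein barycenters over RCD spaces are studied in [HLZ], with emphasis on existence, uniqueness and absolute continuity. Alexandrov curvature bounds for full Wasserstein spaces are classified in [BMNN].

**Branching of geodesics.** Rajala and Sturm [RS] proved that $\mathrm{RCD}(K,\infty)$ spaces are essentially non-branching. Deng [De], building on Colding and Naber [CN], proved that $\mathrm{RCD}(K,N)$ spaces with $N<\infty$ are non-branching. The idea of smoothing distance functions by heat flow along a geodesic comes from [CN]. Our proof does not use Deng's theorem and recovers it as a special case. Branching CD spaces are known [Oh14, Ma], but we know of no earlier branching $\mathrm{RCD}(K,\infty)$ space. Our examples draw on the Grushin-type spaces of [PW, RiS] and the metric horns of [CC].

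## 2. Symmetric products and their curvature

This section sets up notation and classifies the Alexandrov curvature bounds of symmetric products.

### 2.1. Notation

Let $(X,d)$ be a metric space, let $1\le p<\infty$, and write $d_y=d(y,\cdot)$. Geodesics are minimizing and have constant speed. The class of $\mathbf x\in X^k$ in $\mathsf{SP}^kX=X^k/S_k$ is $[\mathbf x]$, and
$$W_p([\mathbf x],[\mathbf y])^p=\min_{\pi\in S_k}\frac1k\sum_{i=1}^k d(x_i,y_{\pi(i)})^p .$$
We write $W_p(X)$ for the $p$-Wasserstein space over $X$. A $\mathrm{CBB}(\kappa)$ space is a complete geodesic space, of any dimension, with curvature at least $\kappa$ in the sense of Alexandrov.

### 2.2. Sharp curvature bounds

**Theorem 1.** *Let $X$ be a complete geodesic space with more than one point. Let $k\ge2$ and give $\mathsf{SP}^kX$ the metric $W_2$.*

1. *$\mathsf{SP}^kX$ is $\mathrm{CBB}(\kappa)$ if and only if $\kappa\le0$ and $X$ is $\mathrm{CBB}(\kappa/k)$.*
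2. *$\mathsf{SP}^kX$ is $\mathrm{CAT}(\kappa)$ if and only if either $X$ is an interval and $\kappa\ge0$, or $X$ is a circle of length $L$ and $\kappa\ge(2\pi k/L)^2$.*

The case $\kappa=0$ of point 1 is in [NW]. It is also shown there that an upper curvature bound on $\mathsf{SP}^kX$ forces $X$ to be a 1-manifold, possibly with boundary, and we use this fact. The description of $\mathsf{SP}^kS^1$ below is classical [Mo].

*Proof.* Let $X'$ be $X$ with distances divided by $\sqrt k$. Then $\mathsf{SP}^kX=(X')^k/S_k$, and $X'$ is $\mathrm{CBB}(\kappa)$ exactly when $X$ is $\mathrm{CBB}(\kappa/k)$. Near a tuple with distinct entries, the quotient map preserves distances. Hence $\mathsf{SP}^kX$ contains a flat square, which forces $\kappa\le0$ in point 1 and $\kappa\ge0$ in point 2.

For the same reason, every point of $X'$ has a neighborhood that embeds isometrically in $\mathsf{SP}^kX$. If the latter is $\mathrm{CBB}(\kappa)$, then $X'$ satisfies the four-point comparison locally, and hence globally by the globalization theorem. Conversely, for $\kappa\le0$ the class $\mathrm{CBB}(\kappa)$ is closed under products and quotients by finite isometry groups. These facts are in [BGP], and they prove point 1.

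For point 2 we may assume that $X$ is an interval or a circle. For an interval, sorting identifies $\mathsf{SP}^kX$ with a convex subset of a Euclidean space.

For $X=\mathbb R/L\mathbb Z$, we have $\mathsf{SP}^kX=\mathbb R^k/(L\mathbb Z^k\rtimes S_k)$, with norm $(\frac1k\sum x_i^2)^{1/2}$. The subgroup preserving $\sum x_i$ is an affine reflection group with convex fundamental domain $P=\{x_1\le\dots\le x_k\le x_1+L\}$. Thus
$$\mathsf{SP}^kX=P/\langle\tau\rangle,\qquad \tau(\mathbf x)=(x_2,\dots,x_k,x_1+L).$$
The mean of the coordinates is 1-Lipschitz, and $\tau$ increases it by $L/k$. So the quotient is locally $\mathrm{CAT}(0)$, and its closed local geodesics have length at least $L/k$. Rotating an equally spaced tuple gives an isometrically embedded circle of length exactly $L/k$.

By [BH, II.4.16], a compact length space of curvature at most $\kappa$ is $\mathrm{CAT}(\kappa)$ if and only if it contains no isometric circle shorter than $2\pi/\sqrt\kappa$. This gives the stated threshold. ∎

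## 3. Local barycenters in symmetric products

In this section we state the main theorem, reduce it to a property of the underlying space, and prove that property.

### 3.1. A characterization by a single labeling

A *local $p$-barycenter* of a list $y_1,\dots,y_n$, with repetitions allowed, is a local minimum of $\sum_j d_{y_j}^p$. Given $\mathbf x,\mathbf s\in X^k$, an *optimal labeling* of $\mathbf s$ is a tuple $\hat{\mathbf s}\in[\mathbf s]$ that minimizes $\sum_i d(x_i,\hat s_i)^p$.

**Theorem 2** ([NW]). *In any metric space $X$, the class $[\mathbf x]$ is a local $p$-barycenter of $[\mathbf s^1],\dots,[\mathbf s^n]$ if and only if, for every choice of optimal labelings $\hat{\mathbf s}^1,\dots,\hat{\mathbf s}^n$ and every $i$, the point $x_i$ is a local $p$-barycenter of $\hat s^1_i,\dots,\hat s^n_i$.*

Our RCD spaces are complete and separable, and their measures have full support. For $N<\infty$ they include all pointed limits of $N$-manifolds with Ricci curvature at least $K$.

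**Theorem 3.** *Suppose that one of the following holds:*

- *(a) $1<p<\infty$, and $X_0$ is a complete connected Riemannian manifold or a separable $\mathrm{CBB}(\kappa)$ space;*
- *(b) $2\le p<\infty$, and $X_0$ is an $\mathrm{RCD}(K,N)$ space with $N<\infty$.*

*Let $X$ be $X_0$, or any space obtained from it by repeatedly applying the operations $Y\mapsto\mathsf{SP}^mY$ and $Y\mapsto W_p(Y)$. Then $[\mathbf x]\in\mathsf{SP}^kX$ is a local $p$-barycenter of $[\mathbf s^1],\dots,[\mathbf s^n]$ if and only if*

1. *each $\mathbf s^j$ has exactly one optimal labeling $\hat{\mathbf s}^j$, and*
2. *each $x_i$ is a local $p$-barycenter of $\hat s^1_i,\dots,\hat s^n_i$.*

Condition 1 can be checked by solving $k+1$ assignment problems for each $j$. One finds an optimal labeling, and then solves again for each $i$ with the value $\hat s^j_i$ forbidden in position $i$. The whole test therefore takes $n(k+1)$ assignment problems and $k$ barycenter tests in $X$.

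### 3.2. The one-point-change property

The following notion is from [NW], as are the "if" direction of Lemma 5 and the first assertion of Lemma 6.

**Definition 4.** A space has the *$p$-OPC property* if, whenever a point is a local $p$-barycenter of both $y_1,y_2,\dots,y_n$ and $y_1',y_2,\dots,y_n$, we have $y_1=y_1'$.

**Lemma 5.** *Fix $k\ge2$. The equivalence in Theorem 3 holds for all data in $\mathsf{SP}^kX$ if and only if $X$ has the $p$-OPC property.*

*Proof.* Conditions 1 and 2 are always sufficient, by Theorem 2. Suppose that $X$ has the property and that $[\mathbf x]$ is a local barycenter. Theorem 2 gives condition 2 for every choice of labelings. Changing the labeling of one $\mathbf s^j$ changes at most one point in each list, so by the OPC property it changes none. This is condition 1.

Conversely, suppose that the property fails at $x$. Take $\mathbf x=(x,\dots,x)$, $\mathbf s^1=(y_1,y_1',\dots,y_1')$, and $\mathbf s^j=(y_j,\dots,y_j)$ for $j\ge2$. By Theorem 2, $[\mathbf x]$ is a local barycenter, but every labeling of $\mathbf s^1$ is optimal. ∎

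**Lemma 6.** *If $Y$ is a complete separable space with the $p$-OPC property, then so are $\mathsf{SP}^mY$ and $W_p(Y)$.*

*Proof.* Completeness and separability are standard. For $\mathsf{SP}^mY$, fix optimal labelings of all $n+1$ tuples involved. Theorem 2 and the property for $Y$ show that the two first tuples agree in every position.

Let $\mu\in W_p(Y)$ be a local barycenter of $\mu_1,\mu_2,\dots,\mu_n$ and of $\mu_1',\mu_2,\dots,\mu_n$. Gluing optimal couplings gives random points $\zeta,\xi_1',\xi_1,\dots,\xi_n$ with these laws, each optimally coupled to $\zeta\sim\mu$.

We claim that $\zeta$ is almost surely a global barycenter of $\xi_1,\dots,\xi_n$. If not, separability gives $q\in Y$ such that the event
$$E=\Big\{\sum_j d(q,\xi_j)^p<\sum_j d(\zeta,\xi_j)^p\Big\}$$
has positive probability. On $E$, replace $\zeta$ by $q$ when an independent coin of bias $\varepsilon$ shows heads. The resulting law $\mu_\varepsilon$ tends to $\mu$ in $W_p$ as $\varepsilon\to0$, and $\sum_j W_p(\mu_\varepsilon,\mu_j)^p<\sum_j W_p(\mu,\mu_j)^p$. This is a contradiction.

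The same claim holds with $\xi_1'$ in place of $\xi_1$. Hence $\xi_1=\xi_1'$ almost surely, and $\mu_1=\mu_1'$. ∎

The property also passes to dense subsets of $W_p(Y)$ that are closed under mixtures, such as the two classes of measures considered in [NW]. Indeed, the barycenter functional is continuous and convex along mixtures, so a local minimum on such a subset is a global minimum on $W_p(Y)$.

**Proposition 7.** *For $p>1$, complete connected Riemannian manifolds and $\mathrm{CBB}(\kappa)$ spaces have the $p$-OPC property.*

*Proof.* Let $x$ be a local barycenter of both lists. Let $v_j$ be the tangent vector at $x$ of length $d(x,y_j)^{p-1}$ pointing along a geodesic to $y_j$, and define $v_1'$ similarly. Write $\langle v,w\rangle=|v||w|\cos\angle(v,w)$.

The first variation inequality gives $\sum_j\langle v_j,w\rangle\le0$ for every vector $w$ tangent to a geodesic from $x$. In particular, $\sum_{i,j}\langle v_i,v_j\rangle\le0$. The Lang–Schroeder inequality [LS] states that $\sum_{i,j}\langle w_i,w_j\rangle\ge0$ for every finite list of tangent vectors; on a manifold this is obvious. Applying it to $v_1,\dots,v_n,\varepsilon w$ and letting $\varepsilon\to0$, we obtain $\sum_j\langle v_j,w\rangle=0$.

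Subtracting the same identity for the second list gives $\langle v_1,w\rangle=\langle v_1',w\rangle$. Taking $w=v_1$ and $w=v_1'$ shows that $|v_1|^2=\langle v_1,v_1'\rangle=|v_1'|^2$. The two geodesics thus have equal length and are either constant or meet at angle zero. So they coincide. ∎

### 3.3. Heat flow on RCD spaces

For the rest of this section, $(X,d,\mathfrak m)$ is an $\mathrm{RCD}(K,N)$ space with $N<\infty$, and we may assume $K<0$. Let $H_T\phi(x)=\int\phi\,\rho_{T,x}\,d\mathfrak m$ be the heat semigroup, with $0<T\le1$. Each $\rho_{T,x}$ is a positive Lipschitz probability density. We use three known estimates.

**(H1)** [AGS, §6], [AGMR]. For bounded Borel $\phi$, the function $H_T\phi$ is Lipschitz, with constant at most $C(K,T)\|\phi\|_\infty$. For compactly supported Lipschitz $\phi$, its slope at every point satisfies
$$\operatorname{lip}H_T\phi\le e^{-KT}\big(H_T|\nabla\phi|^2\big)^{1/2}.$$

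**(H2)** [EKS, Theorem 3], applied to Dirac masses with one time equal to zero. For all $x,y$,
$$H_T(d_y^2)(x)\le d(x,y)^2+C\big(1+d(x,y)^2\big)T .$$

**(H3)** [JLZ]. For each $\varepsilon\in(0,1)$, with $V=\mathfrak m(B_{\sqrt T}(x))$,
$$\rho_{T,x}\ge\frac{1}{CV}\,e^{-d_x^2/((4-\varepsilon)T)},\qquad \rho_{T,x}+\sqrt T\,|\nabla\rho_{T,x}|\le\frac CV\,e^{-d_x^2/((4+\varepsilon)T)} .$$

Taking $\varepsilon=1/10$ gives $|\nabla\log\rho_{T,x}|\le CT^{-1/2}e^{d_x^2/(40T)}$. Together with the Bishop–Gromov inequality, these bounds imply, for $\alpha,\eta>0$,
$$H_T(d_x^\alpha)(x)\le C_\alpha T^{\alpha/2},\qquad \int|\nabla\log\rho_{T,x}|^2\rho_{T,x}\,d\mathfrak m\le\frac CT,\tag{1}$$
$$\int_{B_{\eta\sqrt T}(z)}\rho_{T,x}\,d\mathfrak m\ge c_\eta>0\qquad\text{whenever } d(x,z)\le\sqrt T.\tag{2}$$

For fixed $T$ and $x$, let $\mathcal F$ be the vector space of locally Lipschitz functions with $|\phi|+|\nabla\phi|=O(e^{d_x^2/(20T)})$. The slope bound in (H1) extends to $\mathcal F$. To see this, let $\chi_R$ be 1-Lipschitz cutoffs exhausting $X$. By (H3), the functions $H_T(\chi_R\phi)$ and $H_T|\nabla(\chi_R\phi)|^2$ converge locally uniformly to the continuous functions $H_T\phi$ and $H_T|\nabla\phi|^2$. We may therefore integrate (H1) along geodesics and pass to the limit.

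### 3.4. The overlap of two heat kernels

The next lemma replaces the fact that geodesics meeting at angle zero coincide. We move a heat kernel along each of two geodesics and show that both are approximately transported by the same vector field. A common flow preserves the overlap of two densities, so the kernels cannot separate.

**Lemma 8.** *Let $\gamma_1,\gamma_2:[0,\ell]\to X$ be unit speed geodesics from $x$ to $y_1$ and $y_2$, and put $u=\ell-\min(d_{y_1},d_{y_2})$. If*
$$\liminf_{T\to0}\frac{H_Tu(x)}{T}<\infty,$$
*then $\gamma_1=\gamma_2$.*

*Proof.* Let $T\to0$ along a sequence with $H_Tu(x)\le CT$. Constants $C$ below do not depend on $T$ or $t$. At time $t$, write $\rho_i=\rho_{T,\gamma_i(t)}$, and define on $\mathcal F$ the semi-inner product
$$(\phi,\psi)_i=\int\langle\nabla\phi,\nabla\psi\rangle\,\rho_i\,d\mathfrak m,$$
with seminorm $\|\cdot\|_i$. Since $u$ is 1-Lipschitz, $\|u\|_i\le1$.

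*Step 1: both kernels move approximately along $\nabla u$.* For almost every $t$, put
$$a_i(t)=\frac{d}{dt}H_Tu(\gamma_i(t)),\qquad \varepsilon_i(t)=\big(1+e^{-2KT}-2a_i(t)\big)^{1/2}.$$
This is well defined because $|a_i|\le e^{-KT}$. By Jensen's inequality and (H2),
$$H_Tu(\gamma_i(\ell/2))\ge\ell-\big(H_T(d_{y_i}^2)(\gamma_i(\ell/2))\big)^{1/2}\ge\ell/2-CT .$$
Combining this with $H_Tu(x)\le CT$ gives
$$\int_0^{\ell/2}\varepsilon_i(t)^2\,dt\le CT.\tag{3}$$

Fix a time $t$ at which $a_i$ exists, and fix $\phi\in\mathcal F$. Let $\beta$ be any limit point of the difference quotients of $s\mapsto H_T\phi(\gamma_i(s))$ at $t$. Applying (H1) to $\lambda u+\lambda'\phi$ yields
$$|\lambda a_i+\lambda'\beta|\le e^{-KT}\|\lambda u+\lambda'\phi\|_i\qquad\text{for all }\lambda,\lambda'\in\mathbb R .$$
So there is $w$ in the span of $u$ and $\phi$ with $\|w\|_i\le e^{-KT}$, $(w,u)_i=a_i$ and $(w,\phi)_i=\beta$. Expanding the square gives $\|w-u\|_i\le\varepsilon_i$. Hence
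$$|\beta-(u,\phi)_i|\le\varepsilon_i\|\phi\|_i.\tag{4}$$

*Step 2: the overlap decays slowly.* Define
$$A(t)=\int\frac{\rho_1\rho_2}{\rho_1+\rho_2}\,d\mathfrak m=\min_{\theta:X\to[0,1]}\Big\{H_T\big((1-\theta)^2\big)(\gamma_1(t))+H_T(\theta^2)(\gamma_2(t))\Big\}.$$
The minimum is over Borel functions and is attained at $\theta=\rho_1/(\rho_1+\rho_2)$. We have $A(0)=1/2$, and $A$ is Lipschitz by the first part of (H1).

Fix $t$ at which $A'$, $a_1$ and $a_2$ exist, and let $\theta$ be the minimizer at that time. Then
$$|\nabla\theta|\le\tfrac14\big(|\nabla\log\rho_1|+|\nabla\log\rho_2|\big),$$
so $\theta^2$ and $(1-\theta)^2$ belong to $\mathcal F$. With this $\theta$ held fixed, the expression in braces is at least $A$ at all times and equals $A$ at time $t$. Comparing left difference quotients and using (4), we get
$$A'(t)\ge\big(u,(1-\theta)^2\big)_1+\big(u,\theta^2\big)_2-\varepsilon_1\|(1-\theta)^2\|_1-\varepsilon_2\|\theta^2\|_2 .$$
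The first two terms cancel, since their sum is
$$2\int\langle\nabla u,\nabla\theta\rangle\big(\theta\rho_2-(1-\theta)\rho_1\big)\,d\mathfrak m=0 .$$
For the other two, use $\rho_1\rho_2/(\rho_1+\rho_2)\le\min(\rho_1,\rho_2)$ and (1):
$$\|(1-\theta)^2\|_1^2+\|\theta^2\|_2^2=4\int\frac{\rho_1\rho_2}{\rho_1+\rho_2}|\nabla\theta|^2\,d\mathfrak m\le\frac12\sum_{i=1}^2\int|\nabla\log\rho_i|^2\rho_i\,d\mathfrak m\le\frac CT .$$
Thus $A'\ge-CT^{-1/2}(\varepsilon_1+\varepsilon_2)$. By (3) and the Cauchy–Schwarz inequality,
$$A(t)\ge\tfrac12-C\sqrt t\qquad(0\le t\le\ell/2),\tag{5}$$
with $C$ independent of $T$.

Suppose that $d(\gamma_1(t),\gamma_2(t))=2\delta>0$. Testing the minimum with the indicator of $B_\delta(\gamma_1(t))$ and using (1) gives $A(t)\le CT/\delta^2\to0$. By (5), this is impossible for small $t$. So the geodesics agree on an initial interval.

*Step 3: agreement persists.* Let $[0,t_0]$ be the maximal initial interval of agreement, and suppose that $t_0<\ell$. For the two remaining segments, which start at $x'=\gamma_1(t_0)$, the role of $u$ is played by $u-t_0$. Since $u\le d_x$, (H2) gives
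$$H_T(u-t_0)(x')\le(t_0^2+CT)^{1/2}-t_0\le CT .$$
Steps 1 and 2 therefore apply at $x'$, contradicting maximality. ∎

Step 3 applies to any two geodesics of equal length that share an initial segment. In this way the proof also yields Deng's non-branching theorem.

### 3.5. Barycenters in RCD spaces

We prove a statement about random points that contains the OPC property.

**Theorem 9.** *Let $X$ be $\mathrm{RCD}(K,N)$ with $N<\infty$, and let $p\ge2$. Fix $x\in X$ and write $f_y=d_y^p-d(x,y)^p$. Let $\xi,\xi'$ be random points of $X$ with finite $p$th moments. If $x$ is a local minimum of*
$$F=\mathbb E\min(f_\xi,f_{\xi'}),$$
*then almost surely $\xi=\xi'$ and this point is joined to $x$ by exactly one geodesic.*

*Proof.* For $y\in X$, put $\ell=d(x,y)$, $c=p\ell^{p-1}$ and $b=\ell-d_y$. Then $|b|\le d_x$. Since $p\ge2$, Taylor's formula in the variable $d_y$ gives
$$0\le f_y+cb\le C(\ell+d_x)^{p-2}d_x^2,\qquad f_y\le\tfrac p2\ell^{p-2}(d_y^2-\ell^2)+C(\ell+d_x)^{p-2}d_x^2.\tag{6}$$
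The second estimate, with (H2) and (1), shows that
$$H_Tf_y(x)\le C(1+\ell^p)T.\tag{7}$$

The first estimate in (6) gives $F\ge-Cd_x$ on $X$. As $F\ge0$ near $x$, it follows that $F\ge-Cd_x^2$ on $X$. Hence $H_TF(x)\ge-CT$. By (7) and Fubini's theorem, the random variables
$$Z_T=C\big(1+d(x,\xi)^p\big)-T^{-1}H_T\min(f_\xi,f_{\xi'})(x)$$
are nonnegative and have bounded expectations. Fatou's lemma gives $\liminf_nZ_{1/n}<\infty$ almost surely.

Fix such an outcome $(y,y')$, and use primes for the quantities attached to $y'$. From now on, constants may depend on the outcome. Along a sequence $T\to0$ we have $H_T\min(f_y,f_{y'})(x)\ge-CT$, so (6) and (1) give
$$H_T\max(cb,c'b')(x)\le CT.\tag{8}$$
By (6) and (7), both $H_T(cb)(x)$ and $H_T(c'b')(x)$ are at least $-CT$. Therefore
$$H_T|cb-c'b'|(x)\le CT.\tag{9}$$

Suppose that $\ell>\ell'$, so that $c>c'$. Let $z$ be the point at distance $\sqrt T$ from $x$ on a geodesic to $y$. For small fixed $\eta>0$, on the ball $B_{\eta\sqrt T}(z)$ we have
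$$cb-c'b'\ge\big(c(1-\eta)-c'(1+\eta)\big)\sqrt T\ge\tfrac12(c-c')\sqrt T .$$
By (2), this contradicts (9) for small $T$. By symmetry, $\ell=\ell'$.

If $\ell=0$ we are done. Otherwise (8) is the hypothesis of Lemma 8. So every geodesic from $x$ to $y$ equals every geodesic from $x$ to $y'$. ∎

*Proof of Theorem 3.* By Lemmas 5 and 6, it suffices to show that $X_0$ has the $p$-OPC property. In case (a) this is Proposition 7.

In case (b), let $x$ be a local barycenter of both lists in Definition 4. Choose $(\xi,\xi')$ uniformly from the list $(y_1,y_1'),(y_2,y_2),\dots,(y_n,y_n)$. Then $nF$ is the minimum of two functions that vanish at $x$ and are nonnegative nearby. Theorem 9 gives $y_1=y_1'$. ∎

Theorem 9 also applies to populations. Here a local $p$-barycenter of a random point is a local minimum of the expected $p$th power of the distance.

**Corollary 10.** *Let $X$ and $p$ be as in Theorem 9, and assume finite $p$th moments.*

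1. *A random point of $X$ is almost surely joined to a given local $p$-barycenter by a unique geodesic.*
2. *A random element of $\mathsf{SP}^kX$ almost surely has a unique optimal labeling relative to a given local $p$-barycenter $[\mathbf x]$.*

*Proof.* For point 1, take $\xi=\xi'$. For point 2, choose measurably two optimal labelings $\hat{\mathbf s},\check{\mathbf s}$ that differ whenever uniqueness fails. Fix $i$ and put $x=x_i$, $\xi=\hat s_i$ and $\xi'=\check s_i$. Moving $x_i$ to $z$ increases $kW_p([\mathbf x],[\mathbf s])^p$ by at most $\min(f_\xi,f_{\xi'})(z)$. So Theorem 9 applies, and $\hat s_i=\check s_i$ almost surely. ∎

## 4. Examples

We now show that the hypotheses of Theorem 3 cannot be relaxed. By Lemma 5, it is enough to violate the OPC property. For $p=1$ this already happens on the line, where $0$ is a median of both $-1,1$ and $-1,2$.

For a Riemannian $n$-manifold with measure $e^{-V}\mathrm{vol}$, recall the Bakry–Émery tensor
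$$\mathrm{Ric}_N=\mathrm{Ric}+\operatorname{Hess}V-\frac{dV\otimes dV}{N-n},\qquad n<N\le\infty .$$
We use the following criterion from [BT], which generalizes an argument of [RiS].

**(R)** *Let $X$ be a compact geodesic metric measure space. Suppose that an open subset $\Omega$ of full measure is a smooth weighted Riemannian manifold with $\mathrm{Ric}_N\ge K$, and that every geodesic of $X$ with endpoints in $\Omega$ stays in $\Omega$. Then $X$ is $\mathrm{RCD}(K,N)$.*

The reason is that transports between absolutely continuous measures stay in $\Omega$, where the usual Jacobi field computation applies.

### 4.1. Branching in infinite dimension

**Theorem 11.** *There is a compact $\mathrm{RCD}(1,\infty)$ space, with measure of full support, containing two geodesics $[0,1]\to X$ that agree on $[0,1/2]$ and have different endpoints. This space fails the $p$-OPC property for every $p$.*

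*Proof.* Let $\psi:\mathbb R\to[0,1]$ be smooth, even, nonincreasing on $[0,\infty)$, equal to $1$ near $0$, and positive exactly on $(-1/2,1/2)$. On the box $M_n=[-1,1]^{n+1}$, with coordinates $(s_1,\dots,s_n,y)$, put
$$g_n=\sum_{j\le n}2^{-j}ds_j^2+\frac{dy^2}{U_n},\qquad U_n=2^{-n}+\sum_{j\le n}2^{-j}\psi(s_j).$$
We have $U_n\le U_{n-1}$, with equality for $s_n$ near $0$. Consequently:

- the map $M_n\to M_{n-1}$ that forgets $s_n$ is 1-Lipschitz;
- $M_{n-1}$ embeds isometrically as $\{s_n=0\}$;
- near this slice, $M_n$ is the Riemannian product of $M_{n-1}$ and an interval.

For $1/2\le\lambda<1$, truncating all coordinates to $[-\lambda,\lambda]$ does not change $U_n$. It strictly lowers the energy of any path that leaves $[-\lambda,\lambda]^{n+1}$ and has its endpoints there. Thus geodesics between interior points of $M_n$ stay in the interior.

*Step 1: the measures.* We construct probability measures $\mathfrak m_n$ on $M_n$ with smooth positive densities such that $\mathrm{Ric}_\infty>g_n$ and
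$$\text{the marginal of }\mathfrak m_n\text{ on }M_{n-1}\text{ is at least }\sqrt{1-2^{-n}}\;\mathfrak m_{n-1}.\tag{10}$$
Start with $\mathfrak m_0\propto e^{-y^2}dy$.

We use the following consequence of compactness twice. If $P\ge0$ and $Q$ are continuous quadratic forms on $TM_n$, and $Q$ is positive on the nonzero null vectors of $P$, then $Q+bP>0$ for large $b$.

Direct computation gives
$$s_j\operatorname{Hess}s_j=-\frac{s_j\psi'(s_j)}{2U_n^2}\,dy^2\ge0,\qquad\operatorname{Hess}(y^2)(\partial_y,\partial_y)=2 .$$
So $\operatorname{Hess}\sum s_j^2\ge2\sum ds_j^2$, and $y^2+b\sum s_j^2$ has positive definite Hessian for large $b$. Scale it to obtain a function $h$ with $\operatorname{Hess}h>0$ and $0\le h\le2^{-n}$.

Put $\Psi=s_n^2/(1-h)$. The function $(s,h)\mapsto s^2/(1-h)$ is convex for $h<1$, so
$$\operatorname{Hess}\Psi\ge\frac{2s_n}{1-h}\operatorname{Hess}s_n+\frac{s_n^2}{(1-h)^2}\operatorname{Hess}h .$$
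Thus $\operatorname{Hess}\Psi$ is positive definite where $s_n\ne0$. Where $s_n=0$, it equals $2\,ds_n^2/(1-h)$. Its nonzero null vectors are therefore tangent to $M_{n-1}$. On these vectors, the tensor $\mathrm{Ric}_\infty$ of $\mathfrak m_{n-1}\otimes ds_n$ exceeds $g_n$, by induction and the product structure. Hence, for large $b$, the measure
$$\mathfrak m_n\propto e^{-b\Psi}\,\mathfrak m_{n-1}\otimes ds_n$$
satisfies $\mathrm{Ric}_\infty>g_n$. By (R), $M_n$ is $\mathrm{RCD}(1,\infty)$.

Let $J=\int_{-1}^1e^{-bs^2}ds$. Since $s_n^2\le\Psi\le s_n^2/(1-2^{-n})$, the integral $\int_{-1}^1e^{-b\Psi}ds_n$ lies between $\sqrt{1-2^{-n}}\,J$ and $J$. This proves (10).

*Step 2: the limit.* Let $X=[-1,1]^{\mathbb N}\times[-1,1]$, with projections $\pi_n:X\to M_n$, and define
$$d(z,z')=\sup_n d_{M_n}(\pi_nz,\pi_nz').$$
Padding with zeros embeds $M_n$ isometrically in $X$, and $d(z,\pi_nz)\le2^{-n/2}$. So $d$ induces the product topology, $X$ is compact, and $M_n\to X$ in the Hausdorff distance.

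Let $\mathfrak m$ be a subsequential weak limit of the $\mathfrak m_n$. By (10),
$$(\pi_n)_*\mathfrak m\ge\prod_{j\ge1}\sqrt{1-2^{-j}}\;\mathfrak m_n\qquad\text{for all }n .$$
The product is positive, so $\mathfrak m$ has full support. The condition $\mathrm{RCD}(1,\infty)$ is stable under measured Gromov–Hausdorff convergence [AGS, §6], so $(X,d,\mathfrak m)$ satisfies it.

*Step 3: the geodesics.* For $|c|\le1/2$, consider the continuous function
$$u_c=cy+\sum_{j\ge1}2^{-j}\int_{s_j}^1\sqrt{1-c^2\psi(\sigma)}\,d\sigma .$$
On $M_n$ we have $|\nabla u_c|^2=1-2^{-n}+c^22^{-n}\le1$. Thus $u_c$ is 1-Lipschitz on $X$.

For $0\le t\le1$, let $\gamma_c(t)$ have all coordinates $s_j$ equal to $s(t)$ and last coordinate $y(t)$, where
$$\dot s=-\sqrt{1-c^2\psi(s)},\qquad\dot y=c\,\psi(s),\qquad s(0)=1,\quad y(0)=0 .$$
Along this curve $U_n\ge\psi(s)$, so each $\pi_n\gamma_c$ has speed at most $1$. Also,
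$$\frac{d}{dt}u_c(\gamma_c(t))=c^2\psi(s)+1-c^2\psi(s)=1 .$$
Hence $\gamma_c$ is a unit speed geodesic.

For $t\le1/2$ we have $s=1-t$ and $y=0$, independently of $c$. On the other hand, $y(1)$ has the sign of $c$. So $\gamma_{1/2}$ and $\gamma_{-1/2}$ branch. Their common midpoint is a $p$-barycenter of the two endpoints of each of them, which violates the OPC property. ∎

Rescaling gives such a space for every $K$.

### 4.2. Exponents below two

**Theorem 12.** *For each $p\in[1,2)$ there is a compact $\mathrm{RCD}(0,N)$ space, with $N<\infty$, that fails the $p$-OPC property.*

*Proof.* Choose an integer $a\ge2$ such that $q:=2-1/a>p$. For $(t,z)\ne(0,0)$, put
$$f=t^{2a}+z^2,\qquad r=f^{1/(2a)},\qquad h=\Big(1+\frac{z^2}{144\,r^2}\Big)^{-1/2},$$
$$g_B=h^2dt^2+dz^2,\qquad g=g_B+f^2g_{S^2}.$$
Let $\Omega=\{t^2+z^2<\varepsilon^2,\ z>0\}\times S^2$, with metric $g$ and measure $z^\beta\,\mathrm{vol}_g$. We will choose $\beta$ large and then $\varepsilon$ small. The completion $X$ of $\Omega$ is the closed half-disc times $S^2$, with the sphere over the origin collapsed to a point $x$.

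*Step 1: curvature.* Use homogeneity under $(t,z)\mapsto(\lambda t,\lambda^az)$. For $r\le1$ it gives
$$h_t=O(r^{2a-3}),\qquad h_z=O(r^{a-2}),\qquad h_{zz}=O(r^{-2}).$$
The nonzero Christoffel symbols of $g_B$ are $\Gamma^t_{tt}=h_t/h$, $\Gamma^t_{tz}=h_z/h$ and $\Gamma^z_{tt}=-hh_z$. Put $G=r^{-2}dt^2+r^{-2a}dz^2$. It follows that both $\mathrm{Ric}_B=-(h_{zz}/h)g_B$ and $f^{-1}\operatorname{Hess}_Bf$ are $O(G)$.

Since $0\le zr_z\le r/2$, differentiating $h^{-2}$ gives
$$-\frac{hh_z}{z}\ge\frac{h^4}{288\,r^2}.\tag{11}$$

Take $N=4+2\beta$. By the warped product formulas, $\mathrm{Ric}_N$ has no mixed terms between the base and the sphere. On the base it equals
$$\mathrm{Ric}_B-\frac{2\operatorname{Hess}_Bf}{f}-\frac{\beta hh_z}{z}\,dt^2+\frac{\beta}{2z^2}\,dz^2\ \ge\ (c\beta-C)\,G,$$
by (11) and $z\le r^a$, where $c,C>0$ depend only on $a$. Fix $\beta\ge C/c$. On unit vectors tangent to the sphere, $\mathrm{Ric}_N$ equals
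$$\frac1{f^2}-\frac{\Delta_Bf}{f}-\frac{|\nabla f|^2}{f^2}-\frac{2\beta}{f}=\frac1{f^2}-O\Big(\frac1f\Big).$$
Thus $\mathrm{Ric}_N\ge0$ on $\Omega$ when $\varepsilon$ is small.

*Step 2: convexity.* Away from $x$, the metric extends smoothly across the boundary. The face $\{z=0\}$ is totally geodesic, by the symmetry $z\mapsto-z$.

The function $t^2+z^2$ is convex for small $\varepsilon$. Indeed, its Hessian on the base is $2(dt^2+dz^2)+O(r^{a-1})$. Its Hessian along the sphere has the sign of $\langle\nabla f,\nabla(t^2+z^2)\rangle$, which is nonnegative.

Hence $X\setminus\{x\}$ is locally convex, and geodesics in it are Riemannian geodesics. Such a geodesic, starting in $\Omega$, cannot touch either boundary face at an interior time.

It remains to exclude a geodesic through $x$ with endpoints in $\Omega$. By minimality, each of its two halves has constant $S^2$-coordinate, and so projects to a $g_B$-geodesic. By (11), $\operatorname{Hess}_Bz=hh_z\,dt^2\le0$, so $z$ is concave along each half. The two points at distance $s$ from $x$ therefore have $z\ge cs$, for some $c>0$.

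Since $h\to1$ at the origin, the parallelogram law shows that their projections are at distance at most $(2-c')s$ for small $s$, with $c'>0$. Changing the $S^2$-coordinate costs at most $\pi f=O(s^2)$. This contradicts minimality. By (R), $X$ is $\mathrm{RCD}(0,N)$.

*Step 3: a 1-Lipschitz function.* Put $\sigma=t+2r\in[r,3r]$ and $t^-=\max(-t,0)$, and define
$$S(t,z)=\frac{z^2}{8\sigma}+(t^-)^{2a-1},\qquad E=\frac{z^2}{\sigma^2}\le r^{2a-2}.$$
Using $r_t=(t/r)^{2a-1}$, we find
$$S_t=-\frac E8(1+2r_t)-(2a-1)(t^-)^{2a-2},\qquad S_z=\frac{z}{4\sigma}\Big(1-\frac{zr_z}{\sigma}\Big).$$
For $t<0$ we have $E|r_t|\le|t|^{2a-2}$. So for small $\varepsilon$, throughout $\Omega$,
$$-1\le S_t\le-E/8,\qquad S_z^2\le E/16,\qquad h^{-2}\le1+E/16 .$$
Therefore
$$|\nabla(t+S)|^2\le(1+E/16)(1-E/8)+E/16\le1 .$$
Thus $t+S(t,z)$ is 1-Lipschitz on $X$, and by symmetry so is $-t+S(-t,z)$.

*Step 4: the barycenter.* Let $\ell=\varepsilon/2$. Consider the distinct points $y_\omega=(\ell,0,\omega)$ for $\omega\in S^2$, and one point $y^-=(-\ell,0,\omega_0)$. By Step 3, and because $h=1$ on $\{z=0\}$, all of them are at distance $\ell$ from $x$. Step 3 also gives
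$$d_{y_\omega}+d_{y^-}\ge2\ell-S(t,z)-S(-t,z)\ge2\ell-Cr^{2a-1}\ge2\ell-Cd_x^q .$$
The last inequality uses $r^{2a-1}\le C(|t|^{2a-1}+z^q)$ and $|t|+z\le Cd_x$. By convexity of the $p$th power, and since $q>p$,
$$d_{y_\omega}^p+d_{y^-}^p+d_x^p\ge2\ell^p-Cd_x^q+d_x^p\ge2\ell^p$$
near $x$, with equality at $x$. So $x$ is a local $p$-barycenter of $y_\omega,y^-,x$ for every $\omega$. ∎

### 4.3. A non-Riemannian example

The RCD condition cannot be replaced by the CD condition, even together with non-branching.

**Example 13.** Give $\mathbb R^2$ the norm $\|v\|=|v|_1+|v|_2$. It is strictly convex, so geodesics do not branch. With Lebesgue measure the space is $\mathrm{CD}(0,2)$, as is every normed plane [Vi].

The subdifferential of the norm at $\pm e_2$ is $[-1,1]\times\{\pm2\}$. Hence, for the list $\lambda e_1,-e_1,e_2,-e_2$ with $\lambda>0$, the subdifferential of the barycenter functional at the origin contains
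$$p\,2^{p-1}\big([-2\lambda^{p-1},\,4-2\lambda^{p-1}]\times\{0\}\big).$$
The origin is therefore a $p$-barycenter for all $\lambda$ near $1$, and the OPC property fails.

## 5. Conclusion and Future Work

Local barycenters in $\mathsf{SP}^kX$, for $k\ge2$, are characterized by a single, unique labeling over all $\mathrm{RCD}(K,N)$ spaces when $N<\infty$ and $p\ge2$. The characterization passes to arbitrary measures on these spaces. It fails for $N=\infty$ at every exponent, and it fails in finite dimension for every $p<2$.

Two questions remain. The space in Theorem 11 is a Hilbert cube, and we do not know whether an $\mathrm{RCD}(K,\infty)$ space of finite Hausdorff dimension can branch. Also, Corollary 10 concerns only points reached by several geodesics, whereas [LH] treats the whole cut locus of a smooth manifold. It would be interesting to know whether, in an RCD space, almost every geodesic from a barycenter to the data can be extended.
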